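\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Total Degree as a $\nu$-Euler Derivation and\\
       a Short Computation of Deligne's Class of\\
       Fedosov Star Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\W}{\mathcal W}
\newcommand{\WL}{\mathcal W\!\otimes\!\Lambda}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\HdR}{H^2_{\mathrm{dR}}(M)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Neumaier's theorem that a Fedosov star product with
Weyl curvature $\omega+\Omega$ has Deligne class
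$\frac1\nu[\omega]+\frac1\nu[\Omega]$, whatever symplectic connection and
normalisation condition are used. The whole class is read off from Fedosov's
curvature equation. Applying the total degree to this equation yields local
$\nu$-Euler derivations together with their \v{C}ech cocycle. Restricting it to
the zero section yields the one coefficient of the class which these derivations
do not detect. The argument needs no Lie derivative on the Weyl bundle, no
deformed Cartan formula, no Hochschild cohomology and no expansion of Fedosov's
recursions beyond total degree one.
\end{abstract}

\tableofcontents

\section{Introduction}

Deformation quantisation, as proposed by Bayen, Flato, Fronsdal, Lichnerowicz and
Sternheimer \cite{BFFLS}, is well understood on a symplectic manifold
$(M,\omega)$. Star products exist by the work of De Wilde and Lecomte \cite{DL}
and of Fedosov \cite{Fed94,Fed96}, and their equivalence classes are parametrised
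by formal series in $\HdR$, see \cite{Fed96,NT,Del}. Two such series are in common
use. Fedosov's is the class of the Weyl curvature $F=\omega+\Omega$, which is an
input of his construction. Deligne's class $c(\star)$ is defined from the product
alone \cite{Del}; we use the \v{C}ech description of Gutt and Rawnsley \cite{GR}.
Its $\nu$-derivative measures the failure of local $\nu$-Euler derivations to glue,
and its constant term comes from the star commutator at order $\nu^2$.

Deligne compared the two parametrisations in \cite{Del}. Neumaier
\cite[Theorem 4.4]{Neu} proved, for Fedosov star products $*$ with an arbitrary
normalisation condition, the formula
\[
   c(*)=\frac1\nu[\omega]+\frac1\nu[\Omega].
\]
He lifts local conformally symplectic vector fields $\xi_\alpha$ to the Weyl
bundle by their Lie derivatives, and corrects
$\nu\partial_\nu+\mathcal L_{\xi_\alpha}$ by an inner derivation so that it
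commutes with the Fedosov derivation. This requires a study of the tensors
$\mathcal L_{\xi_\alpha}\nabla$, and a deformed Cartan formula to compare the
results on overlaps. The constant term is found separately, by running
Fedosov's recursions up to total degree three.

We prove the same theorem in the same generality. We keep Neumaier's plan of
correcting a fibrewise derivation by an inner one, but we start from half the
total degree. This operator is globally defined and commutes with $\nabla$, so
the tensor calculus disappears, and on overlaps only the inner corrections have to
be compared. The vector fields $\xi_\alpha$ come out of the construction by
themselves. For the constant term we write down two sections of the Weyl bundle
whose bracket vanishes to the required order, and expand that bracket by
bilinearity.

The use of the fibrewise Euler operator is not new. The closest precedent is due
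to Weinstein and Xu \cite[Section 4]{WX}. They combine it with the derivative in
the deformation parameter to show that the Hochschild class of the derivative of
a star product corresponds to the derivative of $\frac1\nu[F]$, a relation which
they note matches \cite[Proposition 4.4]{Del}. Lemma~\ref{lem:key} below should be
seen as a version of their idea. Their argument passes through the vanishing of
the Hochschild cohomology of the Weyl algebra and a Hochschild--de Rham double
complex, and it does not see the constant term. The degree operator also underlies
the contact Weyl manifolds by means of which Yoshioka \cite{Yos} identified the
class of Fedosov's curvature with the Poincar\'e--Cartan class of \cite{OMMY}.
Low order terms of Fedosov products have been computed from the recursions in
\cite{Bon,KS} as well as in \cite{Neu}. Our contribution is the direct passage
from the total degree to Deligne's cocycle, together with the argument for the
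constant term.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and
defines the two classes. In Section~\ref{sec:euler} we construct the local
$\nu$-Euler derivations, and in Section~\ref{sec:class} we find their cocycle and
conclude. Appendix~\ref{app:solve} proves a standard lemma of Fedosov on the
equation $\D a=b$, and Appendix~\ref{app:const} determines the constant term.
Apart from Fedosov's construction and the definition of Deligne's class, the proof
uses only the Poincar\'e lemma.

\medskip\noindent
{\bf Conventions:} Signs are those of \cite{Neu}. Functions and forms are
complex-valued, and repeated coordinate indices are summed. We write
$\omega=\frac12\omega_{ij}dx^i\wedge dx^j$ and define $\Lambda^{ij}$ by
$\omega_{kj}\Lambda^{ij}=\delta^i_k$. Hamiltonian vector fields satisfy
$i_{X_f}\omega=df$, so that
\[
   \{f,g\}=\Lambda^{ij}\partial_if\,\partial_jg=\omega(X_f,X_g)=X_gf=-X_fg .
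\]
Star products are differential and satisfy
$f\star g-g\star f=\nu\{f,g\}+O(\nu^2)$.

\section{Fedosov's Construction and Deligne's Class}
\label{sec:prelim}

Let $y^i$ be the fibre coordinates on $TM$ induced by local coordinates $x^i$.
We denote by $\WL^k$ the space of $k$-forms on $M$ whose coefficients are formal
power series in $y$ and $\nu$, by $\WL$ the sum of these spaces, and we put
$\W=\WL^0$. The fibrewise product is
\begin{equation}\label{eq:moyal}
   a\circ b=\exp\Big(\frac\nu2\Lambda^{ij}\partial_{y^i}\partial_{z^j}\Big)
   \,a(y)\wedge b(z)\Big|_{z=y}.
\end{equation}
Brackets are graded by the form degree, and $\ad(a)=[a,\cdot\,]$. Only the odd
terms of the exponential contribute to a commutator. Hence commutators are
divisible by $\nu$, and \emph{scalar} forms, i.e.\ those independent of $y$, are
central. Let $\sigma:\WL\to C^\infty(M)[[\nu]]$ be the projection onto scalar
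$0$-forms. For $a,b\in\W$ we then have
\begin{equation}\label{eq:pair}
   \langle a,b\rangle:=\frac1\nu\sigma[a,b]
   =\Lambda^{ij}\,\sigma(\partial_{y^i}a)\,\sigma(\partial_{y^j}b)+O(\nu^2).
\end{equation}
The \emph{total degree} $\Deg=y^i\partial_{y^i}+2\nu\partial_\nu$ is a derivation
of $\circ$, since each contraction in \eqref{eq:moyal} trades two $y$'s for one
$\nu$. The component of $a$ of total degree $k$ is written $a^{(k)}$.

Put $\delta=dx^i\wedge\partial_{y^i}$. On $l$-forms of degree $k$ in $y$ put
$\delta^{-1}=\frac1{k+l}\,y^i\,i_{\partial_i}$, with $\delta^{-1}=0$ if $k=l=0$.
Then
\begin{equation}\label{eq:hodge}
   a=\delta\delta^{-1}a+\delta^{-1}\delta a+\sigma(a).
\end{equation}
A torsion-free symplectic connection induces a covariant exterior derivative
$\nabla$ on $\WL$. It is a graded derivation of $\circ$, preserves the degrees in
$y$ and in $\nu$, and equals $d$ on scalar forms. Its square is
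$-\frac1\nu\ad(R)$, where the curvature
$R=\frac14\omega_{it}R^t_{jkl}\,y^iy^j\,dx^k\wedge dx^l$ is quadratic in $y$ and
independent of $\nu$. The star products we study are defined by the following
theorem.

\begin{theorem}[Fedosov {\cite[Theorems 3.2, 3.3]{Fed94}},
{\cite[Theorem 5.3.3]{Fed96}}]\label{thm:fed}
Let $\Omega=\sum_{i\ge1}\nu^i\Omega_i$ be a series of closed two-forms, and let
$s\in\W$ have only terms of total degree at least $3$ and satisfy $\sigma(s)=0$.
There is a unique $r\in\WL^1$ having only terms of total degree at least $2$ such
that
\begin{equation}\label{eq:r}
   \delta r=R+\nabla r-\frac1\nu\,r\circ r+\Omega,\qquad \delta^{-1}r=s .
\end{equation}
The graded derivation $\D=-\delta+\nabla-\frac1\nu\ad(r)$ satisfies $\D^2=0$.
The map $\sigma$ is a bijection from $\ker\D\cap\W$ onto $C^\infty(M)[[\nu]]$.
If $\tau$ is its inverse, then $f*g=\sigma(\tau(f)\circ\tau(g))$ is a star product.
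\end{theorem}

The map $\tau$ is $\mathbb C[[\nu]]$-linear and is given in each total degree by
differential operators, so everything restricts to open subsets. For
$f\in C^\infty(M)$ one has $\tau(f)^{(1)}=y^i\partial_if$
(see Lemma~\ref{lem:solve}).

It is convenient to absorb $\delta$ into $r$, as Fedosov does. The element
$\vartheta=\omega_{ik}y^idx^k$ satisfies $\frac1\nu\ad(\vartheta)=\delta$,
$\delta\vartheta=2\omega$ and $\nabla\vartheta=0$. Thus $A:=\vartheta+r$ satisfies
$\frac1{2\nu}[A,A]=\omega+\delta r+\frac1\nu r\circ r$, and \eqref{eq:r} gives
\begin{equation}\label{eq:curv}
   \D=\nabla-\frac1\nu\ad(A),\qquad
   \frac1{2\nu}[A,A]-\nabla A-R=F,\qquad F:=\omega+\Omega .
\end{equation}
The form $F$ is the \emph{Weyl curvature}, and $[F]$ is Fedosov's class. The
condition $\delta^{-1}r=s$ will play no part in the proof.

We now recall Deligne's class from \cite{Del,GR}. Let
$\star=\sum_k\nu^kC_k$ be a star product and $\{\U_\alpha\}$ a good open cover of
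$M$. A \emph{local $\nu$-Euler derivation} is a derivation of
$(C^\infty(\U_\alpha)[[\nu]],\star)$ of the form
\begin{equation}\label{eq:euler}
   \mathsf E_\alpha=\nu\partial_\nu+\xi_\alpha
   +\sum_{k\ge1}\nu^k\mathsf D_{\alpha,k},
\end{equation}
where $\xi_\alpha$ is a vector field with $\mathcal L_{\xi_\alpha}\omega=\omega$
and the $\mathsf D_{\alpha,k}$ are differential operators. Choose one for each
$\alpha$, and choose formal functions $d_{\alpha\beta}=-d_{\beta\alpha}$ on the
overlaps with
\begin{equation}\label{eq:diff}
   \mathsf E_\alpha-\mathsf E_\beta=\frac1\nu\ad_\star(d_{\alpha\beta}).
\end{equation}
The sums $d_{\beta\gamma}-d_{\alpha\gamma}+d_{\alpha\beta}$ form a \v{C}ech cocycle
with values in $\mathbb C[[\nu]]$. Its class is independent of all choices, and its
image $d(\star)\in\HdR[[\nu]]$ is the \emph{derivation-related class}. The sign of
the de Rham isomorphism is that of \cite{Neu}: if $\Phi$ is a closed formal
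two-form, then
\begin{equation}\label{eq:derham}
   d\eta_\alpha=\Phi\quad\text{and}\quad
   d(d_{\alpha\beta})=\eta_\alpha-\eta_\beta
   \qquad\text{imply}\qquad d(\star)=[\Phi].
\end{equation}

\begin{definition}[cf.\ {\cite[Definition 6.3]{GR}}]\label{def:class}
Deligne's characteristic class is the element
$c(\star)=\frac{[\omega]}\nu+\sum_{k\ge0}\nu^kc(\star)^k$ of
$\frac{[\omega]}\nu+\HdR[[\nu]]$ determined by
\[
   \nu^2\partial_\nu c(\star)=d(\star),\qquad c(\star)^0=-2(C_2^-)^\sharp .
\]
Here $C_2^-(f,g)=\frac12(C_2(f,g)-C_2(g,f))$, and $\sharp$ denotes the component in
$\HdR$ of the class of a Chevalley two-cocycle.
\end{definition}

We need $\sharp$ only in the case where $C_2^-(f,g)=\rho(X_f,X_g)$ for a closed
two-form $\rho$. Then $(C_2^-)^\sharp=[\rho]$, see \cite[Remark 6.1]{GR}.

\section{Local $\nu$-Euler Derivations from the Total Degree}
\label{sec:euler}

Consider the globally defined objects
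\[
   E:=\tfrac12\Deg,\qquad B:=(E-1)A,\qquad
   \Phi:=(\nu\partial_\nu-1)F=\nu^2\partial_\nu\Big(\frac F\nu\Big).
\]
The operator $E$ is a derivation of $\circ$, commutes with $\nabla$, and satisfies
$\sigma E=\nu\partial_\nu\sigma$. The form $\Phi$ is closed and equals $-\omega$ at
$\nu=0$.

\begin{lemma}\label{lem:key}
We have $[\D,E]=\frac1\nu\ad(B)$ and $\D B=-\Phi$.
\end{lemma}

\begin{proof}
Since $E$ is a derivation and $E\nu=\nu$,
\begin{equation}\label{eq:leibniz}
   E\Big(\frac1\nu[a,b]\Big)=\frac1\nu[(E-1)a,b]+\frac1\nu[a,Eb].
\end{equation}
Taking $a=A$ and using $\D=\nabla-\frac1\nu\ad(A)$ gives the first identity.
By \eqref{eq:leibniz}, $E-1$ is a derivation of the bracket
$\frac1\nu[\,\cdot\,,\cdot\,]$. It commutes with $\nabla$ and annihilates $R$, which
has total degree $2$. Applying it to the curvature equation in \eqref{eq:curv}
therefore gives $\frac1\nu[A,B]-\nabla B=\Phi$, which is the second identity.
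\end{proof}

On each $\U_\alpha$ choose a formal one-form $\eta_\alpha$ with
$d\eta_\alpha=\Phi$, taking $\theta_\alpha:=\eta_\alpha|_{\nu=0}$ to be real. Then
$\D(B+\eta_\alpha)=0$. By Lemma~\ref{lem:solve} there is a unique
$h_\alpha\in\W(\U_\alpha)$ with
\begin{equation}\label{eq:h}
   \D h_\alpha=B+\eta_\alpha,\qquad \sigma(h_\alpha)=0 .
\end{equation}

\begin{proposition}\label{prop:euler}
Put $\mathcal E_\alpha=E-\frac1\nu\ad(h_\alpha)$. Then
$\mathsf E_\alpha=\sigma\,\mathcal E_\alpha\,\tau$ is a local $\nu$-Euler
derivation of $*$ on $\U_\alpha$.
\end{proposition}

\begin{proof}
Because $\eta_\alpha$ is central,
\[
   [\D,\mathcal E_\alpha]=\frac1\nu\ad(B-\D h_\alpha)
   =-\frac1\nu\ad(\eta_\alpha)=0 .
\]
So the derivation $\mathcal E_\alpha$ of $\circ$ preserves $\ker\D\cap\W(\U_\alpha)$,
and $\mathsf E_\alpha$ is a derivation of $*$.

It remains to check the shape \eqref{eq:euler}. We have
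$\mathsf E_\alpha f=\nu\partial_\nu f-\langle h_\alpha,\tau(f)\rangle$. The last
term is a formal series of differential operators applied to $f$, since each power
of $\nu$ involves only finitely many components of $\tau$. As $B^{(0)}=0$,
Lemma~\ref{lem:solve} gives $h_\alpha^{(1)}=-y^i\theta_{\alpha,i}$. By
\eqref{eq:pair}, the term of order $\nu^0$ in
$-\langle h_\alpha,\tau(\cdot)\rangle$ is therefore the vector field
$\xi_\alpha=\Lambda^{ij}\theta_{\alpha,i}\partial_j$. It satisfies
$i_{\xi_\alpha}\omega=-\theta_\alpha$, and so
$\mathcal L_{\xi_\alpha}\omega=-d\theta_\alpha=\omega$.
\end{proof}

\section{Determination of the Characteristic Class}
\label{sec:class}

On each overlap the form $\eta_\alpha-\eta_\beta$ is closed. Choose formal functions
$d_{\alpha\beta}=-d_{\beta\alpha}$ with $d(d_{\alpha\beta})=\eta_\alpha-\eta_\beta$.
These are already the functions required in \eqref{eq:diff}.

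\begin{proposition}\label{prop:d}
We have $\mathsf E_\alpha-\mathsf E_\beta=\frac1\nu\ad_*(d_{\alpha\beta})$.
Consequently $d(*)=[\Phi]$.
\end{proposition}

\begin{proof}
By \eqref{eq:h}, the element $d_{\alpha\beta}-h_\alpha+h_\beta$ is annihilated by
$\D$ and is mapped to $d_{\alpha\beta}$ by $\sigma$. It thus equals
$\tau(d_{\alpha\beta})$. Since $d_{\alpha\beta}$ is central for $\circ$,
\[
   \mathcal E_\alpha-\mathcal E_\beta=\frac1\nu\ad(h_\beta-h_\alpha)
   =\frac1\nu\ad\big(\tau(d_{\alpha\beta})\big).
\]
Composing with $\sigma$ and $\tau$ gives the first claim. The second is
\eqref{eq:derham}.
\end{proof}

Together with the constant term from Appendix~\ref{app:const}, this proves the
main theorem.

\begin{theorem}[Neumaier {\cite[Theorem 4.4]{Neu}}]\label{thm:main}
Let $(M,\omega)$ be a symplectic manifold, and let $*$ be the Fedosov star product
built from any data $(\nabla,\Omega,s)$ as in Theorem~\ref{thm:fed}. Then
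\[
   c(*)=\frac1\nu[\omega]+\frac1\nu[\Omega].
\]
\end{theorem}

\begin{proof}
Definition~\ref{def:class} and Proposition~\ref{prop:d} give
$\nu^2\partial_\nu c(*)=[\Phi]=\nu^2\partial_\nu\big(\frac1\nu[F]\big)$. Hence
$c(*)-\frac1\nu[F]$ equals its constant term $c(*)^0-[\Omega_1]$, which vanishes by
Proposition~\ref{prop:const}.
\end{proof}

Two star products on $(M,\omega)$ are equivalent exactly when their Deligne classes
agree \cite{Del,GR}. As in \cite{Neu}, one therefore recovers a result of Fedosov
\cite[Corollary 5.5.4]{Fed96}.

\begin{corollary}
The equivalence class of the Fedosov star product built from $(\nabla,\Omega,s)$
determines, and is determined by, the class $[\Omega]$.
\end{corollary}

\begin{remark}
For the Moyal product on $\mathbb R^{2n}$ one has $A=\vartheta$,
$B=-\frac12\vartheta$, and $\tau(f)$ is the Taylor series of $f(x+y)$. The choice
$\eta=-\frac12\omega_{ik}x^idx^k$ gives $h=\frac12\omega_{ik}x^iy^k$. Thus
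$\mathcal E=\nu\partial_\nu+\frac12(x^i+y^i)\partial_{y^i}$ and
$\mathsf E=\nu\partial_\nu+\frac12x^i\partial_i$. On flat sections the inner
correction just moves the centre of the fibrewise dilation to the origin, which
illustrates why no vector field on $M$ has to be lifted.
\end{remark}

\appendix

\section{The Equation $\D a=b$}
\label{app:solve}

The following lemma is due to Fedosov, cf.\ \cite[Theorem 5.2.5]{Fed96}. Its case
$b=0$ is the construction of $\tau$, and the general case has the same proof.

\begin{lemma}\label{lem:solve}
Let $\U\subseteq M$ be open, let $f\in C^\infty(\U)[[\nu]]$, and let
$b\in\WL^1(\U)$ satisfy $\D b=0$. There is a unique $a\in\W(\U)$ with $\D a=b$ and
$\sigma(a)=f$. It satisfies $a^{(1)}=y^i\big(\partial_if^{(0)}-b^{(0)}_i\big)$.
\end{lemma}

\begin{proof}
The operator $Q=\D+\delta=\nabla-\frac1\nu\ad(r)$ does not lower the total degree,
so $\delta^{-1}Q$ raises it. For $a\in\W(\U)$, equation \eqref{eq:hodge} reads
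$a=\sigma(a)+\delta^{-1}\delta a$. Any solution must therefore satisfy
\begin{equation}\label{eq:fix}
   a=f+\delta^{-1}(Qa-b).
\end{equation}
By induction on the total degree, \eqref{eq:fix} has exactly one solution. It has
$\sigma(a)=f$ and $a^{(0)}=f^{(0)}$, and hence
$a^{(1)}=\delta^{-1}(df^{(0)}-b^{(0)})$.

For this solution put $e=\D a-b$. Then
$\delta^{-1}e=\delta^{-1}(Qa-b)-\delta^{-1}\delta a=(a-f)-(a-f)=0$. Also $\D e=0$,
that is, $\delta e=Qe$. Now \eqref{eq:hodge} gives $e=\delta^{-1}Qe$, which forces
$e=0$.
\end{proof}

\section{The Constant Term}
\label{app:const}

Let $\kappa=A|_{y=0}=r|_{y=0}$. Since $r^{(0)}=0$, this formal one-form can be
written $\kappa=\nu\kappa_1+O(\nu^2)$. The formula below is that of
\cite[Proposition B.1]{Neu}, where $\kappa_1$ is called $s_1^{(3)}$.

\begin{proposition}\label{prop:const}
For $f,g\in C^\infty(M)$ we have
\[
   f*g-g*f=\nu\{f,g\}-\nu^2(\Omega_1+d\kappa_1)(X_f,X_g)+O(\nu^3).
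\]
In particular $c(*)^0=[\Omega_1]$.
\end{proposition}

\begin{proof}
Evaluate the equation $\D\tau(g)=0$ and the curvature equation in \eqref{eq:curv}
on vector fields $X,Y$, and set $y=0$. Since $R|_{y=0}=0$ and
$(\nabla A)|_{y=0}=d\kappa$, we obtain
\begin{equation}\label{eq:zero}
   \langle A(X),\tau(g)\rangle=Xg,\qquad
   \langle A(X),A(Y)\rangle=(F+d\kappa)(X,Y).
\end{equation}
Put $u_f=\tau(f)+A(X_f)\in\W$. Then
$u_f^{(1)}=y^i\partial_if+\omega_{ik}y^iX_f^k=0$, because $i_{X_f}\omega=df$. In
other words, the part of $u_f$ linear in $y$ is divisible by $\nu$. The same holds
for $u_g$, so \eqref{eq:pair} gives $\langle u_f,u_g\rangle=O(\nu^2)$. On the other
hand, bilinearity, antisymmetry and \eqref{eq:zero} give
\begin{align*}
   \langle u_f,u_g\rangle
   &=\frac1\nu(f*g-g*f)+X_fg-X_gf+(F+d\kappa)(X_f,X_g)\\
   &=\frac1\nu(f*g-g*f)-\{f,g\}+(\Omega+d\kappa)(X_f,X_g).
\end{align*}
This proves the formula. It says that $C_2^-(f,g)=\rho(X_f,X_g)$ for the closed form
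$\rho=-\frac12(\Omega_1+d\kappa_1)$. Hence $c(*)^0=-2[\rho]=[\Omega_1]$.
\end{proof}

\end{document}
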